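\documentclass[aps,prl,onecolumn]{revtex4}
\usepackage{amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\begin{document}
\title{Exact Theory of the Critical Window in the Evolutionary Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the strategy distribution of the evolutionary minority game from its microscopic rules, for a wealth threshold $|d|=\delta\sqrt N$ and any reward-to-fine ratio $0\le R<1$. The number of agents $N$ tends to infinity, and the game runs for any fixed number of generations from evenly spread wealth. For $R>0$ the reset wealth is randomized over one step. The distribution is uniform to leading order, and the transition takes place in its $1/|d|$ correction. We prove an exact formula for this correction. It contains the probability of a tie and the mean drawdown of an outsider who bets on the game. For every $R<1$ the agents cluster when $\delta<\sqrt{\pi/48}\,(1-R)$ and self-segregate when $\delta$ is large. At $R=0$ the correction is a parabola, and the transition lies between $|d|=0.308\sqrt N$ and $|d|=0.320\sqrt N$. No adiabatic or three-group approximation is used.
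\end{abstract}

\maketitle

Populations that compete for a scarce resource, such as traders choosing a side of the market or drivers choosing a road, create the environment to which they adapt. The minority game \cite{challet} is the standard model of this feedback. Its evolutionary version asks which attitude to a public forecast survives selection: a firm commitment for or against it, or hedging.

The evolutionary minority game (EMG) of Johnson et al.\ \cite{johnson} has an odd number $N$ of agents. In round $t$, agent $i$ follows the common forecast ($a_i=1$) with probability $p_i$ and opposes it ($a_i=-1$) otherwise. The forecast only labels the two choices and plays no further role. We call $s=2p-1$ the gene and write $v=1-s^2$. The minority gains $R$ and the majority loses 1, so the loss of agent $i$ is
\begin{equation}
\ell_i=\ep+\kappa a_i\sigma_t,\qquad \sigma_t=\mathrm{sgn}\sum_i a_i,\qquad
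\ep=\frac{1-R}2,\qquad \kappa=\frac{1+R}2 .
\end{equation}
Put $D=|d|$, and call $x=\text{wealth}+D$ the margin. An agent whose margin becomes negative is replaced by one with a uniformly random gene and margin $D+U$, where $U$ is uniform on $[0,1+R)$. For $R=0$ and integer $D$ this is equivalent to the usual reset to zero wealth, since $U$ does not change the number of losses an agent survives. For $R>0$ it is a modification, by one step out of $D$, that removes lattice effects.

At $R=1$ the agents self-segregate towards $p=0$ and $p=1$ \cite{johnson}. Lo, Hui and Johnson traced this to market impact, a penalty proportional to $p(1-p)/\sqrt N$ \cite{lo}. Hod and Nakar found clustering around $p=1/2$ for $R<1$ \cite{hod} and attributed it to oscillating winning probabilities \cite{nakar}. Burgos, Ceva and Perazzo noted that this clustering is weak and depends on the updating rule \cite{burgos}. The closest work is that of Chen, Wang and Yuan \cite{chen1,chen2,chen3}. From simulations and an adiabatic treatment of a three-group model, they proposed that the transition occurs at $|d_c|=A(1-R)\sqrt N$ with an undetermined constant $A$ of order one. They located it by comparing the variance $\sigma_p^2$ of $p$ with $1/12$. We know of no proof of the transition and no calculation of $A$. This letter obtains the distribution $P(p)$ throughout that scaling window, proves that both phases occur, and determines $A$ at $R=0$ to within two percent.

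We state the results first. Fix $0\le R<1$ and $\delta,\theta>0$, and let $N\to\infty$ with $D=\delta\sqrt N+O(1)$. Initially all genes and margins are independent, and uniform on $[-1,1]$ and $[0,D]$ respectively. A generation lasts about $\tau=D/\ep$ rounds. We follow the agents created in the first $T=\lfloor\theta D\rfloor$ rounds until time $T'=T+\lceil2\tau\rceil$; with overwhelming probability all have been replaced by then. Let $L(p)$ be their mean lifespan given $p$. Let $P(p)=L(p)/\int_0^1L$ be their strategy distribution, each agent being counted once for each round played. In a steady state the same relation gives the usual $P(p)$ \cite{dhulst,lo}. We write $\av{g}=\frac12\int_{-1}^1g(s)\,ds$.

Two quantities control $P(p)$. The first is the imbalance $M_t=\sum_is_i$, or $m_t=M_t/\sqrt{2N/3}$. The second concerns an outsider with gene $s$, who bets on the outcomes $\sigma_t$ without affecting them and is never replaced. Let $X_t$ be the outsider's total loss before round $t$, and define
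\[
X_t^*=\max_{u\le t}X_u,\qquad W_t=X_t^*-X_t,\qquad H_t=X^*_{t+1}-X^*_t,\qquad w_t(s)=\E W_t .
\]
Here $\E$ averages over the outsider's bets only. We call $W_t$ the drawdown. With $\phi$ the standard normal density, set
\begin{equation}
\chi=\sqrt6\;\overline{\phi(m_t)}\le\sqrt{3/\pi},\qquad w(s)=\overline{w_t(s)} .
\end{equation}
A bar denotes an expectation combined with a time average. For $\chi$ the weight of time $t$ is proportional to the length of $[0,T]\cap[t-\tau,t]$. For $w$ it is uniform on $\tau\le t<\tau+T$.

{\it Result 1.} When integrated against any fixed bounded function of $p$,
\begin{gather}
\ep L(p)=D+\kappa+\frac\ep2+F(s)+o(1),\qquad
P(p)=1+\frac{F(s)-\av F}{D}+o(1/D),\label{main}\\
F(s)=\frac\kappa\ep\Big(\frac\kappa2-\delta\chi\Big)(1-s^2)-w(s).\label{F}
\end{gather}
Moreover $\sup_s|F(s)|$ is at most a power of $\ln N$.

{\it Result 2.} (a) If $\delta<\sqrt{\pi/48}\,(1-R)$, the agents cluster: for every sufficiently small $\eta>0$ and all large $N$, the centre $|s|<\eta$ carries more weight than the edges $|s|>1-\eta$. (b) There is a constant $C$, depending only on $R$, such that for all large $\delta$
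\begin{equation}
\limsup_{N\to\infty}\Big\langle\Big|F(s)+\frac\kappa\ep\sqrt{\frac3\pi}\,\delta\,(1-s^2)\Big|\Big\rangle\le C\delta^{5/6}.\label{seg}
\end{equation}
Hence the agents self-segregate for large $\delta$ and $N$: $\sigma_p^2>1/12$, and for any given $\eta<1/2$ the edges outweigh the centre.

{\it Result 3.} For $R=0$, put $\Delta=1/(2\sqrt6\,\delta)$. Then
\begin{equation}
P(p)=1+\frac1{4D}\Big(\frac{2\,\overline{\phi(m_t)}}{\Delta}-1\Big)\Big(s^2-\frac13\Big)+o(1/D).\label{parab}
\end{equation}
For large $N$ the parabola is an inverted U, with $\sigma_p^2<1/12$, if $\delta\le0.308$. It is a U, with $\sigma_p^2>1/12$, if $\delta\ge0.320$.

The term $\delta\chi$ in Eq.~(\ref{F}) is the market impact of Ref.~\cite{lo}. The other terms give the exact form of the competing effect discussed in Refs.~\cite{nakar,chen1}.

We begin the proofs with some elementary estimates. Let $J_t$ be the number of replacements in round $t$, and put
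\[
\rho=N/D,\qquad \lambda=\ln N,\qquad Y_t=\sum_{u<t}\sigma_u,\qquad \beta_t=\sum_{u<t}(J_u-\rho\ep).
\]
The quantities $\rho$, $D$, $\tau$ and $\sqrt N$ are of the same order. Constants $c,C$ do not depend on $N$. ``Negligible'' means $O(N^{-k})$ for every $k$. The bounds below hold outside events of negligible probability. All observables are polynomially bounded, so these events do not affect expectations.

A sum $S$ of independent Bernoulli variables with mean $S_0$ and variance $\mathcal V$ satisfies, uniformly in the integer $l$ \cite{petrov},
\begin{equation}
\Pr(S=l)=\mathcal V^{-1/2}\phi\big((l-S_0)/\sqrt{\mathcal V}\big)+O(1/\mathcal V).\label{llt}
\end{equation}
Its distribution function is Gaussian up to $O(\mathcal V^{-1/2})$. In particular the point probabilities are $O(\mathcal V^{-1/2})$, and consecutive ones differ by $O(1/\mathcal V)$. An agent affects $\sigma_t$ only when the others are tied. If $\pi_i$ is the probability of such a tie, then, given the state before the round \cite{lo},
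\begin{equation}
E[(a_i-s_i)\sigma_t]=v_i\pi_i.\label{impact}
\end{equation}

Let $\Lambda=D^{1/100}$, and let $t_*$ be the first time at which $|Y_t|>\Lambda$ or $|\beta_t|>\rho\Lambda$. For now we consider only $t\le\min(t_*,T')$. At most $CN$ agents have then appeared, and their genes are independent. Hence $\sum_iv_i\ge cN$ and $\pi_i\le C/\sqrt N$. By Eq.~(\ref{impact}) and Azuma's inequality, every agent loses $\ep n+O(\sqrt D\lambda)$ in any $n$ consecutive rounds. So each completed life of a newly created agent lasts $\tau+O(\sqrt D\lambda)$ rounds. Together with the bound on $\beta$, this also gives, before $t_*$,
\begin{equation}
\#\{i:\ |x_i-y|\le C\sqrt D\lambda\}=O(\rho\sqrt D\lambda)\quad\text{for every }y.\label{crowd}
\end{equation}
All martingales below are stopped at $t_*$, or earlier if one of these bounds fails.

The central step is to show that the population behaves like a uniform density $\rho$ of outsiders. Let $z\in(0,1]$ be the amount by which a replaced agent's margin fell below zero. We claim that for a fixed bounded $g$ and $k=0,1$,
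\begin{align}
\sum_ig(s_i(t))&=\av{g\,(N+\beta_t-\rho\kappa sY_t-\rho w_t)}+O(\rho K_t),\label{I}\\
\sum_{\text{replaced in round }t-1}g(s)\,z^k&=\frac{\rho}{k+1}\av{g\,\E H_{t-1}^{k+1}}+O(\rho D^{-1/6}).\label{II}
\end{align}
Here $K_t=\lambda[1+\max_{b\le b_1}(|Y_b|+|\beta_b|/\rho)]$ and $b_1=\max(0,t-\lfloor\tau/2\rfloor)$.

We prove both claims together. Given the outcomes, consider an outsider with gene $s$ and margin $x$ at time $u$, who is now removed when the margin becomes negative. For Eq.~(\ref{I}), let $f_u(s,x)$ be the probability of surviving to time $t$. For Eq.~(\ref{II}), let it be the mean of $z^k$ times the indicator of removal in round $t-1$. By telescoping, the left side of either equation equals
\begin{equation}
\sum_{\text{initial}}gf_0+\sum_{b=1}^t\ \sum_{\text{born at }b}gf_b+\sum_{u<t}\xi_u,\qquad
\xi_u=\sum_ig(s_i)\big[f_{u+1}(s_i,x_i-\ell_i)-f_u(s_i,x_i)\big].\label{duh}
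\end{equation}

The function $f_u$ depends on future outcomes, so $\sum\xi_u$ is not yet a martingale sum. Put $n_0=\lceil D^{1/20}\rceil$. An outsider has a net gain over $n\ge n_0-1$ rounds with probability at most $e^{-cn}$, because $|Y|\le\Lambda+1\ll n_0$. Ignoring removals before time $t-n_0$ therefore changes $f_u$ negligibly. After this change, the outcomes in $[u,t-n_0)$ enter only through $Y_{t-n_0}-Y_u$, which fixes the law of the number of losses in those rounds. Now fix $t$, the value of $Y_{t-n_0}$ and the last $n_0$ outcomes. There are $O(D^22^{n_0})$ such choices. For each choice $f_u$ is known at time $u$, and we stop the sum if the outcomes become incompatible with the choice. We can then write
\[
\xi_u=\sum_{\varsigma=\pm1}\mathbf 1\{\sigma_u=\varsigma\}\sum_ic_i^\varsigma(a_i-s_i),\qquad
|c_i^\varsigma|\le C\,|f_{u+1}^\varsigma(s_i,x_i+R)-f^\varsigma_{u+1}(s_i,x_i-1)|,
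\]
where $f^\varsigma_{u+1}$ is the value of $f_{u+1}$ when $\sigma_u=\varsigma$. The coefficients are known before round $u$.

Let $n=t-u$. The coefficients are bounded, and they are negligible unless $|x_i-\ep n|\le C\sqrt D\lambda$. For $n>2n_0$, the function $f_{u+1}$ is an average of translates of $f_{t-n_0}$ along a lattice of spacing $1+R$. The weights form a law of the type (\ref{llt}) with $\mathcal V\ge cvn$. In case (\ref{I}), $f_{t-n_0}$ is monotone in $x$. In case (\ref{II}), its sum over any such lattice is at most 1, since for given bets the margins removed in round $t-1$ form a half-open interval of length at most 1. Therefore
\begin{equation}
|f_{u+1}(s,x+1+R)-f_{u+1}(s,x)|\le
\begin{cases}C\min\{1,(vn)^{-1/2}\}&\text{in case (\ref{I})},\\
C\min\{1,(vn)^{-1}\}&\text{in case (\ref{II})}.\end{cases}\label{smooth}
\end{equation}
In case (\ref{II}) we also have $f_{u+1}\le C(vn)^{-1/2}$.

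By Eq.~(\ref{impact}), the conditional mean of $\xi_u$ is at most $CN^{-1/2}\sum_{i,\varsigma}v_i|c_i^\varsigma|$ in size. By Eqs.~(\ref{crowd}) and (\ref{smooth}), these means sum to $O(\rho\lambda)$ in case (\ref{I}) and to $O(\rho D^{-1/2}n_0\lambda)$ in case (\ref{II}). Bernstein's inequality gives $\xi_u$ a conditional exponential tail on the scale $C(1+\sum_{i,\varsigma}v_i|c_i^\varsigma|^2)^{1/2}$. The same two equations bound these scales by deterministic numbers whose squares sum to $Q^2=O(D^{3/2}n_0\lambda)$. Multiplying the conditional moment generating functions at argument $c/Q$ shows that the centred sum exceeds $yQ$ in size with probability at most $Ce^{-cy}$. Taking $y=Cn_0$ covers all the choices at once, and gives an error $O(\rho D^{-1/6})$.

Next we replace each term of the first two sums in Eq.~(\ref{duh}) by its mean over the fresh gene and margin. In case (\ref{II}) only $O(\rho\sqrt D\lambda)$ terms are not negligible, so the same union bound gives an error $O(\rho D^{-1/6})$. In case (\ref{I}) this applies to $f_b-\mathbf 1\{x\ge\ep(t-b)\}$. The subtracted indicator depends on no outcomes, and its sum fluctuates by $O(\sqrt N\lambda)$. Let $\hat f_b(x)$ be the mean of $f_b(s,x+U)$ over $U$, and let $I_b$ be the mean of $\int_0^{D+U}f_b\,dx$. Up to errors allowed in the claims, Eq.~(\ref{duh}) has become
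\begin{equation}
\Big\langle g\Big[\rho I_0+\sum_{b<t}J_b\,\hat f_{b+1}(D)\Big]\Big\rangle.\label{mf}
\end{equation}

It remains to evaluate this expression. For $1\le b\le b_1$, let $r_b$ be the oscillation of $\hat f_b$ on $[D-1,D+1]$. The derivative of $\hat f_b$ is the difference in Eq.~(\ref{smooth}) divided by $1+R$, and $r_b$ is negligible unless $|t-b-\tau|\le C\sqrt D\lambda$. Thus $\sum_b\av{r_b}$ is $O(\lambda)$ in case (\ref{I}) and $O(\lambda^2D^{-1/2})$ in case (\ref{II}). For $b<b_1$ the function $f_{b+1}$ is negligible on $[0,1]$, so the recursion $f_b(x)=\E f_{b+1}(x-\ell)$ gives
\[
I_{b+1}-I_b=(\ep+\kappa s\sigma_b)\hat f_{b+1}(D)+O(r_{b+1}),\qquad |\hat f_{b+1}(D)-\hat f_b(D)|\le r_{b+1}.
\]
Put $q_b=\beta_b-\rho\kappa sY_b$. Summation by parts turns the square bracket in Eq.~(\ref{mf}) into
\[
\rho I_{b_1}+q_{b_1}\hat f_{b_1}(D)+\sum_{b_1\le b<t}J_b\hat f_{b+1}(D)+O\Big(\big(\rho+\max_{b\le b_1}|q_b|\big)\sum_br_b\Big).
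\]
The following values hold up to negligible terms. In case (\ref{I}), $\hat f_b(D)=1$ for $b\ge b_1$, and $I_{b_1}=D+\kappa-\ep(t-b_1)-\kappa s(Y_t-Y_{b_1})-w_t$. In case (\ref{II}), $\hat f_b(D)=0$ for $b\ge b_1$, and $I_{b_1}=\E\int_0^{H_{t-1}}z^kdz$. Substituting them proves both claims.

We now show that $t_*>T'$, so that no large oscillation develops. Define
\[
G_t=\av{s\,\E X_t^*}=\kappa Y_t/3+\av{sw_t},\qquad |G_{t+1}-G_t|\le1 .
\]
Equation~(\ref{I}) with $g=1$ and with $g=s$ gives
\begin{equation}
\beta_t=\rho\av{w_t}+O(\rho K_t),\qquad M_t=-\rho G_t+O(\rho K_t).\label{MG}
\end{equation}
A martingale with bounded steps and an added drift $-\alpha<0$ has mean maximum at most $C/\alpha$. Reading the outsider's walk backwards, we obtain for any outcomes
\begin{equation}
w_t(s)\le C/(\ep-\kappa|s|)\qquad(|s|<\ep/\kappa).\label{wsmall}
\end{equation}

Consider a run of $n$ outcomes equal to $+1$. During the run $\E X^*$ cannot decrease. For $s<0$ it increases by at most $n(\ep+\kappa s)_++C\sqrt n$, by Doob's inequality. For $0<s<\ep/\kappa$ it increases by at least $n(\ep+\kappa s)-\min\{n,C/(\ep-\kappa s)\}$. Integrating against $s$ shows that $G$ changes by at least $cn-C\sqrt n\ge-C$. By Hoeffding's inequality, $\sigma_t=\mathrm{sgn}\,M_t$ whenever $|M_t|>\sqrt N\lambda$. Apply Eq.~(\ref{MG}) at time $t$ and at the last time when $M\le\sqrt N\lambda$. This gives $M_t\le C\rho K_t$. By symmetry, $|M_t|/\rho$ and $|G_t|$ are both $O(K_t)$.

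Let $y=\max_{u\le t}|Y_u|$, and suppose by symmetry that $Y_u=y$. Then $Y_u-Y_{u-j}\le\min(j,2y)$. Using half of the drift $\ep$ to control the martingale part, we get $w_u(-s)\le2y(\kappa s-\ep/2)_++C$ for $s>0$. Since $w_u(s)\ge0$,
\[
G_u\ge y\int_0^1s\min(\kappa s,\ep/2)\,ds-C\ge cy-C .
\]
Hence $y\le CK_t$. Also $w_t\le2y+C$ and $\E W_t^2\le C(1+y^2)$, so Eq.~(\ref{MG}) gives $|\beta_t|\le C\rho K_t$. But $K_t$ involves only times half a generation earlier. A bounded number of iterations therefore yields
\begin{equation}
|Y_t|,\quad|\beta_t|/\rho,\quad|m_t|,\quad\sup_s\E W_t^2\ \le\ \lambda^C .\label{apriori}
\end{equation}
As $\lambda^C\ll\Lambda$, we have $t_*>T'$, and all the estimates hold up to time $T'$.

Three consequences will be used. First, Eq.~(\ref{I}) gives $\sum_iv_i=2N/3+O(\rho\lambda^C)$. So, with $h(m)=\mathrm{erf}(m/\sqrt2)$ and given the state before round $t$,
\begin{equation}
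\sqrt N\pi_i=\sqrt6\,\phi(m_t)+O(\lambda^C/D),\qquad E\sigma_t=h(m_t)+O(\lambda^C/D).\label{gauss}
\end{equation}
Second, Eq.~(\ref{II}) with $g=s$ and Hoeffding's inequality for the new genes give
\begin{equation}
m_{t+1}-m_t=-\mu(G_{t+1}-G_t)+O(D^{-1/6}),\qquad\mu=\sqrt{3/2}\,/\delta.\label{dyn}
\end{equation}
Third, both sets of time weights have total variation $O(1/D)$. The increment of any quantity bounded by $\lambda^C$ therefore has a bar average $O(\lambda^C/D)$.

We can now derive Result 1. By the symmetry $s\to-s$, it suffices to take $g$ even. An agent who plays in rounds $b,\dots,e-1$ loses exactly $D+U+z$, so
\begin{equation}
\ep(e-b)=D+U+\kappa sY_b+(z-\kappa sY_e)-\kappa\sum_{t=b}^{e-1}(a-s)\sigma_t.\label{wald}
\end{equation}
Multiply by $g(s)$, sum over the agents created in the first $T$ rounds, and take expectations. Then divide by their mean number, which is $\rho\ep T(1+O(\lambda^C/D))$. The first three terms give exactly $(D+\kappa)\av g$, because $s$ and $U$ are drawn independently of the past.

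For the last term we use Eqs.~(\ref{impact}) and (\ref{gauss}). Apart from $O(\rho\sqrt D\lambda)$ exceptions, the agents of our group who play round $t$ are those created during $[0,T]\cap[t-\tau,t]$. Their sum of $gv$ is $\rho\ep\av{gv}$ times the length of this interval, up to $O(\rho\lambda^C)$. The term therefore contributes $-(\kappa/\ep)\delta\chi\av{gv}+o(1)$.

Again with $O(\rho\sqrt D\lambda)$ exceptions, our agents are the ones replaced in rounds $\tau\le t<\tau+T$. By Eqs.~(\ref{II}) and (\ref{apriori}), the fourth term contributes
\begin{equation}
\ep^{-1}\,\overline{\av{g\,\E(H_t^2/2-\kappa sH_tY_{t+1})}}+o(1).\label{edge}
\end{equation}
The drawdown obeys Lindley's recursion \cite{lindley}, $W_{t+1}-H_t=W_t-\ell_t$ with $W_{t+1}H_t=0$. Squaring it, as Kingman did for queues \cite{kingman}, gives
\begin{equation}
\E H_t^2=\E W_t^2-\E W_{t+1}^2-2(\ep+\kappa s\sigma_t)w_t+\ep^2+\kappa^2+2\ep\kappa s\sigma_t.\label{square}
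\end{equation}
Multiplying it by $Y_{t+1}$ instead gives
\[
Y_{t+1}\E H_t=(w_{t+1}Y_{t+1}-w_tY_t)-w_t\sigma_t+\ep Y_{t+1}+\tfrac12\kappa s\,(Y_{t+1}^2-Y_t^2+1).
\]
The unknown correlation $w_t\sigma_t$ cancels in the combination (\ref{edge}). Up to increments that average away,
\[
\E(H_t^2/2-\kappa sH_tY_{t+1})=\tfrac12\ep^2+\tfrac12\kappa^2(1-s^2)-\ep w_t-\ep\kappa sY_t .
\]
The last term is odd in $s$ and drops out. Adding the contributions gives the formula for $L$. Normalizing with the help of Eq.~(\ref{apriori}) gives the formula for $P$, and proves Result 1.

For Result 2(a) we bound the drawdown at the edges and at the centre. A win leaves $W\ge R$, and it has probability $(1-s\sigma_t)/2$. Since $\overline{\sigma_t}=o(1)$, we have $w(s)\ge R/2-o(1)$. Thus $F\le-R/2+O(\eta)+o(1)$ for $|s|>1-\eta$.

For $|s|<\eta$, the drawdown is stochastically smaller than the stationary drawdown of a walk with independent steps that wins with probability $(1+\eta)/2$. For that walk $H$ has mean $\ep'=\ep-\kappa\eta$. Also $H$ vanishes with probability at least $1/2$, so its mean square is at least $2\ep'^2$. The stationary form of Eq.~(\ref{square}) then gives $w(s)\le(\kappa^2-\ep^2)/(2\ep)+O(\eta)$. Thus $F\ge\ep/2-\kappa\delta\chi/\ep-O(\eta)$ at the centre. As $\ep+R=\kappa$, the centre exceeds the edges by at least
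\[
\kappa\Big(\frac12-\frac\delta\ep\sqrt{\frac3\pi}\Big)-O(\eta)-o(1).
\]
The first term is positive exactly when $\delta<\sqrt{\pi/48}\,(1-R)$. This proves (a).

For Result 2(b) we must show that $m_t$ stays small when $\mu$ is small. The difficulty is that agents with a large drawdown respond late, which can push $m_t$ past zero. The following Lyapunov function accounts for this delay:
\begin{equation}
\Psi_t=\frac\kappa\mu\,\Gamma(m_t)+\ep\av{w_t},\qquad\Gamma(m)=\int_0^mh(y)\,dy\ge0 .
\end{equation}
In this argument constants depend only on $R$, and we omit terms whose averages vanish as $N\to\infty$. By Eq.~(\ref{dyn}), $\Psi$ has bounded increments.

Take a block of $n=\lceil\mu^{-2/3}\rceil$ rounds starting at $t$. Put $\zeta=\mu^{1/3}$, $h=h(m_t)$ and $\nu=\ep+\kappa sh$. Within the block $m$ changes by $O(\mu n)$. By Doob's inequality, the outsider's loss follows a line of slope $\nu$, with a maximal error of mean $O(\sqrt n+\mu n^2)=O(n\zeta)$. To this accuracy $X^*$ increases by $n\gamma$, where $\gamma=(\nu-W_t/n)_+$. Note that $\gamma\nu\ge\gamma^2$. Equation~(\ref{dyn}) now gives, conditionally on the past,
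\begin{align*}
n^{-1}E(\Psi_{t+n}-\Psi_t)&=-\kappa h\av{s\,\E\gamma}+\ep\av{\E\gamma}-\ep^2+O(\zeta)\\
&=-\av{\E(\gamma\nu-2\ep\gamma+\ep^2)}+O(\zeta)\\
&\le-\av{\E(\gamma-\ep)^2}+C\zeta\ \le\ -ch^2+C\zeta .
\end{align*}
The last step keeps only $|s|\le\ep/(2\kappa)$, where $\E|\gamma-\nu|=O(1/n)$ by Eq.~(\ref{wsmall}). It follows that $E(\Psi_{t+n}^2-\Psi_t^2)\le2n\Psi_t(-ch^2+C\zeta)+Cn^2$. Averaging with either set of weights,
\begin{equation}
\overline{\Psi h^2}\le C\zeta\,\overline\Psi+Cn.\label{lyap}
\end{equation}

Since $H_t^2\ge0$, Eq.~(\ref{square}) gives $\ep\,\overline{\av{w_t}}\le\kappa\,\overline{|h|\av{w_t}}+C$. Using $\kappa|h|\le\ep/2+Ch^2$, we get $\overline{\av{w_t}}\le C\,\overline{\Psi h^2}+C$. Separating the cases $h^2\le\zeta^{1/2}$ and $h^2>\zeta^{1/2}$ gives $\Gamma\le C\zeta^{1/2}+\zeta^{-1/2}\Gamma h^2$. With Eq.~(\ref{lyap}), these two bounds yield
\[
\overline\Psi\le C\zeta^{1/2}/\mu+C\zeta^{1/2}\,\overline\Psi+Cn\zeta^{-1/2}.
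\]
So $\overline\Psi\le C\mu^{-5/6}$ for small $\mu$. Hence $\av w\le C\delta^{5/6}$. Since $\phi(0)-\phi(m)\le C\Gamma(m)$, we also have $\chi\ge\sqrt{3/\pi}-C\delta^{-1/6}$. Substitution in Eq.~(\ref{F}) proves Eq.~(\ref{seg}).

We turn to Result 3. At $R=0$ the outsider never gains, so $W_t=0$ and $G_t=Y_t/6$. Equation~(\ref{parab}) follows from Result 1, and Eq.~(\ref{dyn}) becomes
\begin{equation}
m_{t+1}=m_t-\Delta\sigma_t+O(D^{-1/6}).\label{walk}
\end{equation}
Together with Eq.~(\ref{gauss}), this is the mean-reverting walk that Ref.~\cite{chen1} assumed for three groups. Here it is derived for the full model, with its step size. Averaging the increments of $m^2$ and $m^4$ gives, up to $o(1)$,
\begin{equation}
\overline{mh}=\frac\Delta2,\qquad \overline{m^3h}=\frac32\Delta\,\overline{m^2}-\frac{\Delta^3}4.\label{mom}
\end{equation}
Let $\psi(m)=\phi(m)+mh/4-\phi(0)$. For $m\ge0$ we have $\psi'=\frac12\int_0^my^2\phi(y)\,dy$. Because $\phi$ decreases, this lies between $0$ and $m^2h/12$. Hence $0\le\psi\le m^3h/36$, and
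\begin{equation}
\phi(0)-\frac{5\Delta}8\ \le\ \overline\phi-\frac\Delta2\ \le\ \phi(0)-\frac{5\Delta}8+\frac{\overline{m^3h}}{36}.\label{sandwich}
\end{equation}
The left side is positive for $\delta>\frac5{16}\sqrt{\pi/3}=0.3197\ldots$, which proves segregation for $\delta\ge0.320$.

If $\delta\le0.308$ then $\Delta>0.662$. For $\Delta\ge0.8$ we have $\overline\phi\le\phi(0)<\Delta/2$ directly, so suppose $\Delta<0.8$. For $m\ge0$ one has $h\ge\sqrt{2/\pi}\,m/(1+m^2/4)$. This follows by comparing derivatives and using $(1-y)/(1+y)\le e^{-2y}$ with $y=m^2/4$. Thus $m^2\le\sqrt{\pi/2}\,(mh+m^3h/4)$, and Eq.~(\ref{mom}) gives
\[
\overline{m^3h}\le\frac{0.94-\Delta/4}{1-0.47\Delta}\,\Delta^2\le1.2\,\Delta^2 .
\]
The right side of Eq.~(\ref{sandwich}) is then at most $\phi(0)-5\Delta/8+\Delta^2/30$. This decreases on $[0.662,0.8]$, and at $0.662$ it is below $0.39895-0.41375+0.01461<0$. This proves clustering and completes Result 3.

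The results have definite limits. We take $N\to\infty$ before the number of generations, so we do not prove that the same formulas describe the infinite-time state at fixed $N$. For $R>0$ we use the randomized reset, and we establish clustering by comparing centre and edges rather than by the variance. The factor $1-R$ proposed in Ref.~\cite{chen1} is proved in the clustering bound only, since our threshold for segregation is not explicit in $R$. We also do not prove that the two phases meet at a single value of $\delta$.

In conclusion, the transition of the EMG at $|d|\sim\sqrt N$ is a change in the $1/|d|$ correction to a uniform strategy distribution. Equations~(\ref{main}) and (\ref{F}) give this correction exactly in terms of the tie probability and the mean drawdown. Both phases occur for every $R<1$. Without a reward the correction is a parabola, and the constant in the law $|d_c|=A(1-R)\sqrt N$ lies between $0.308$ and $0.320$.

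\end{document}
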